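\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dto}{\Rightarrow}

\title{A Counting Proof of the Asymptotic Relationship\\ between Abandonment and Queue Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Huang, Zhang and Zhang showed that, under a general scaling of the patience-time distribution, the diffusion-scaled abandonment process of a first-come first-served queue is asymptotically the integral of a function of the diffusion-scaled queue length.
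We give a short proof of this theorem in two steps.
First, two counting inequalities show that abandonment is decided by a threshold on the patience time, and that the threshold is proportional to the queue length.
Second, the customers whose patience lies below a given level are counted by the law of large numbers for binomial variables.
What remains is a Riemann sum.
The proof uses no martingale, no offered or virtual waiting time, and no Skorohod representation.
It covers the full statement, requires only continuity of the limiting patience function, and allows service times to depend on patience times in any way.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In call centers and many other service systems, a customer who has waited longer than a random patience time leaves without being served.
This adds one term to the balance equation of the queue, namely the cumulative number of abandonments.
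A heavy-traffic analysis can close the equation once that term has been expressed through the queue length.
This paper gives an elementary derivation of that expression.

Earlier work falls into two groups, according to how the patience-time distribution depends on the size of the system.
In the first group the distribution is fixed, and only its density at zero survives in the limit.
See \cite{WG2005} for one server, and \cite{GMR2002} and \cite{MM2012} for many.
\cite{DH2010} isolated the common mechanism: if the scaled queue length is stochastically bounded, then the scaled abandonment process is asymptotically a multiple of its integral.

In the second group the distribution is rescaled so that its whole shape survives.
The hazard-rate scaling of \cite{RW2008} was carried to many servers by \cite{RT2012}, and was generalized for one server by \cite{LW2011}.
\cite{HZZ} brought both groups under a single theorem, which is restated as Theorem~\ref{thm:main} below.
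From it they derived diffusion limits in three heavy-traffic regimes.
The same general scaling is used by \cite{Liu2016} and \cite{LWY2021}.

The proof of \cite{HZZ} builds on \cite{WG2005} and \cite{DH2010}, and it passes through waiting times.
It bounds the virtual waiting time and centers the abandonment count at the offered waiting times by a martingale argument.
It then proves a form of Little's law, and takes limits in Stieltjes integrals along subsequences.
We know of no proof of the theorem that avoids this route.
\emph{The statement mentions no waiting times, so one may ask for a proof that compares patience times with the queue length directly.}

We give such a proof.
Suppose that customers arrive at rate about $n\mu$, and tag one of them.
In the next $x/\sqrt n$ time units, about $\mu x\sqrt n$ customers arrive behind the tagged one, and a negligible fraction of them abandon.
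If the tagged customer is still waiting at the end of this period, then almost all of them are in the queue.
If the tagged customer has entered service, then nobody else is in the queue.
Hence the queue length $Q$ sets a threshold: up to a small error, a customer abandons exactly when the patience time is below $Q/(n\mu)$.

On a short time interval the scaled threshold is nearly constant, so it remains to count the arrivals whose patience lies below a constant level.
These counts obey a law of large numbers that holds for all levels at once.
It therefore does not matter that the relevant level depends on the patience times themselves.
This dependence is what the martingale in the earlier proof has to handle.
Table~\ref{tab:compare} compares the two arguments.

\begin{table}[h]
\centering
\begin{tabular}{|p{3.2cm}|p{6.3cm}|p{5cm}|}
\hline
Task & \cite{HZZ} & This paper\\
\hline
Link to the queue length & Bound on the virtual waiting time, and Little's law & Two counting inequalities\\
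\hline
Count abandonments & Martingale built from the offered waiting times & Chebyshev's inequality for a binomial variable\\
\hline
Pass to the integral & Subsequences, Skorohod representation, limits of Stieltjes integrals & A Riemann sum\\
\hline
\end{tabular}
\caption{Ingredients of the Two Proofs}
\label{tab:compare}
\end{table}

Several ingredients are borrowed.
Reading a customer's elapsed wait from the number of customers behind is a heuristic of \cite{RW2008}, also used by \cite{DH2013}.
Counting inequalities like ours, written for the virtual waiting time, occur in the proofs of Propositions~4.1 and~4.3 of \cite{HZZ}, who credit the first of these proofs to Dai and He.
Their Lemma~B.1 is a one-level version of our Proposition~\ref{prop:lln}.
Tracking patience times regardless of service is the idea behind the potential queue of \cite{KR2010}, and \cite{LiuW2014} bracket an abandonment rate between nearby deterministic rates.
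Our contribution is the pathwise sandwich \eqref{eq:sandwich}, which makes these elementary tools sufficient for the whole theorem.

Section~\ref{sec:model} describes the model and states the results.
Section~\ref{sec:proofs} derives them from two propositions, whose short proofs are in Appendix~\ref{app}.

We close with notation.
Let $\D$ be the space of right-continuous real functions on $\R_+$ with left limits, equipped with the $J_1$-topology, and let $\C$ be its subspace of continuous functions.
Convergence in distribution is written $\dto$, so that $\dto 0$ means convergence to zero in probability.
We write $x^+=\max\{x,0\}$ and
\[
\|g\|_T=\sup_{0\le t\le T}|g(t)|,\qquad
w_T(g,\delta)=\sup\{|g(t)-g(s)|: s,t\in[0,T],\ |t-s|\le\delta\}.
\]
A sequence of processes $Z^n$ is \emph{$C$-tight} if, for all $T,\varepsilon>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\prob\{\|Z^n\|_T>K\}=0
\quad\text{and}\quad
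\lim_{\delta\to0}\limsup_{n\to\infty}\prob\{w_T(Z^n,\delta)>\varepsilon\}=0.
\]
Equivalently, every subsequence has a further subsequence that converges in distribution in $\D$ to a continuous process \citep[Proposition~VI.3.26, with Prohorov's theorem]{JS2003}.

\section{Model and Asymptotic Framework}
\label{sec:model}

For each $n\ge1$, the $n$th system is a first-come first-served $G/GI/N_n+GI$ queue.
As in \cite{HZZ}, the $Q^n(0)$ customers waiting at time zero have infinite patience.
We label them $-Q^n(0)+1,\dots,0$, starting from the front, and give them arrival time zero.
Later customers are labeled $1,2,\dots$ in order of arrival.
Their arrival times are $0<a^n_1\le a^n_2\le\cdots$, and their patience times are $\gamma^n_i\in[0,\infty]$.

Let $b^n_i\le\infty$ be the time at which customer $i$ leaves the queue, so that $i$ is waiting at time $t$ when $a^n_i\le t<b^n_i$.
We use only two properties of the dynamics.
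\begin{itemize}
\item[(D1)] \emph{Impatience.} We have $a^n_i\le b^n_i\le a^n_i+\gamma^n_i$. Customer $i$ enters service at time $b^n_i$ if $b^n_i<a^n_i+\gamma^n_i$, and abandons at time $b^n_i$ if $b^n_i=a^n_i+\gamma^n_i<\infty$.
\item[(D2)] \emph{Order of service.} If customer $j$ enters service, then $b^n_i\le b^n_j$ for all $i<j$.
\end{itemize}
In (D1) a tie between service and abandonment counts as an abandonment, as it does in the proofs of \cite{HZZ}.

Let $E^n(t)$ be the number of arrivals in $(0,t]$, let $Q^n(t)$ be the number of customers waiting at time $t$, and let $G^n(t)$ be the number of abandonments by time $t$.
Given constants $\lambda^n$, put
\[
\tilde E^n(t)=\frac{E^n(t)-\lambda^nt}{\sqrt n},\qquad
\tilde Q^n(t)=\frac{Q^n(t)}{\sqrt n},\qquad
\tilde G^n(t)=\frac{G^n(t)}{\sqrt n}.
\]
The arrivals are assumed to satisfy
\begin{equation}\label{eq:arrival}
\frac{\lambda^n}{n}\to\mu>0
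\quad\text{and}\quad
\tilde E^n\dto\tilde E
\end{equation}
for some continuous process $\tilde E$.
The patience times $\gamma^n_1,\gamma^n_2,\dots$ are i.i.d.\ and independent of $E^n$.
Their distribution function $F^n$ satisfies
\begin{equation}\label{eq:patience}
\sqrt n\,F^n(x/\sqrt n)\to f(x)\quad\text{for every }x\ge0,
\end{equation}
where $f:\R_+\to\R_+$ is nondecreasing.
The two conditions on the queue length are that, for all $T,\varepsilon>0$,
\begin{align}
\lim_{K\to\infty}\limsup_{n\to\infty}\prob\{\|\tilde Q^n\|_T>K\}&=0,\label{eq:bounded}\\
\lim_{\delta\to0}\limsup_{n\to\infty}\prob\{w_T(\tilde Q^n,\delta)>\varepsilon\}&=0.\label{eq:modulus}
\end{align}

\begin{theorem}\label{thm:main}
Under \eqref{eq:arrival}--\eqref{eq:bounded}, the sequence $\{\tilde G^n\}$ is $C$-tight.
If in addition $f$ is continuous and \eqref{eq:modulus} holds, then for every $T>0$,
\begin{equation}\label{eq:main}
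\sup_{0\le t\le T}\Big|\tilde G^n(t)-\mu\int_0^tf\big(\tilde Q^n(s)/\mu\big)\,ds\Big|\dto0.
\end{equation}
\end{theorem}

\begin{remark}
This is Theorem~{\rm2.1} of {\rm\cite{HZZ}}, except that their second assertion assumes $f$ to be locally Lipschitz.
Nothing about service is used beyond {\rm(D1)} and {\rm(D2)}.
In particular, the service times need not be independent of the patience times.
\end{remark}

\begin{remark}
The two classical scalings follow by substitution.
If $F^n(x)=1-\exp(-\int_0^xh(\sqrt n\,v)\,dv)$ with $h\ge0$ locally bounded, then $f(x)=\int_0^xh(v)\,dv$.
The term subtracted in \eqref{eq:main} is then $\int_0^t\int_0^{\tilde Q^n(s)}h(v/\mu)\,dv\,ds$.
If $F^n=F$ with $F(0)=0$ and $F'(0+)=\alpha$, then $f(x)=\alpha x$, and that term is $\alpha\int_0^t\tilde Q^n(s)\,ds$.
For this linear case, {\rm\cite{DH2010}} do not need \eqref{eq:modulus}.
\end{remark}

\cite{HZZ} turn Theorem~\ref{thm:main} into diffusion limits by means of their Theorem~2.2, which we include for completeness.
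Let $X^n(t)$ be the number of customers in the system and let $\tilde X^n=(X^n-N_n)/\sqrt n$.
Servers do not idle while customers wait, so $\tilde Q^n=(\tilde X^n)^+$.
Write
\begin{equation}\label{eq:centered}
\tilde G^n_c(t)=\tilde G^n(t)-\mu\int_0^tf\big(\tilde Q^n(s)/\mu\big)\,ds.
\end{equation}

\begin{theorem}\label{thm:limit}
Assume \eqref{eq:arrival}--\eqref{eq:bounded}, with $f$ continuous.
Suppose that $\tilde X^n=\Phi(\tilde Y^n-\tilde G^n_c)$, where $\tilde Y^n\dto\tilde Y$ for a continuous process $\tilde Y$.
Suppose also that $\Phi:\D\to\D$ is Borel measurable, is Lipschitz for uniform convergence on bounded intervals, and maps $\C$ into $\C$.
Then $\tilde X^n\dto\Phi(\tilde Y)$.
\end{theorem}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:limit}}
\label{sec:proofs}

We state two propositions and then deduce the theorems from them.
Put
\[
q^n(t)=\frac{\tilde Q^n(t)}{\mu},\qquad
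\tilde L^n(t,x)=\frac1{\sqrt n}\,\#\{1\le i\le E^n(t):\sqrt n\,\gamma^n_i\le x\}.
\]
Thus $\tilde L^n$ counts the arrivals with short patience, whatever becomes of them.
The first proposition is a law of large numbers for this count.

\begin{proposition}\label{prop:lln}
Assume \eqref{eq:arrival}--\eqref{eq:patience} and fix $T,K>0$.
Then $\sup_{0\le t\le T}|\tilde L^n(t,K)-\mu tf(K)|\dto0$, and in particular $\{\tilde L^n(\cdot,K)\}$ is $C$-tight.
If $f$ is continuous, then
\[
\rho^n:=\sup_{0\le t\le T,\ 0\le x\le K}\big|\tilde L^n(t,x)-\mu tf(x)\big|\dto0.
\]
\end{proposition}

The second proposition says that the queue length reveals whether a given customer is still waiting.

\begin{proposition}\label{prop:threshold}
Assume \eqref{eq:arrival}--\eqref{eq:patience} and fix $T,K>0$.
There are nonnegative random variables $\eta^n\dto0$ such that the following holds on every sample path, for all $n\ge(K+1)^2$.
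Let $1\le i\le E^n(T)$, $0\le x\le K$ and $u=a^n_i+x/\sqrt n$.
\begin{itemize}
\item[\rm(a)] If $q^n(u)<x-\eta^n$, then customer $i$ has left the queue by time $u$.
\item[\rm(b)] If $q^n(u)>x+\eta^n$, then customer $i$ has not entered service by time $u$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $T>0$ and $K>1$, let $n\ge(K+1)^2$, and work on the event
\[
\Omega^n_K=\{\|q^n\|_{T+1}\le K-1,\ \eta^n<1\}.
\]
By \eqref{eq:bounded} and $\eta^n\dto0$,
\begin{equation}\label{eq:good}
\lim_{K\to\infty}\liminf_{n\to\infty}\prob(\Omega^n_K)=1.
\end{equation}
Let $\tilde A^n(t)$ be $1/\sqrt n$ times the number of customers who arrive in $(0,t]$ and abandon, before or after time $t$.

\medskip\noindent\textbf{Step 1: tightness.}
Apply Proposition~\ref{prop:threshold}(a) with $x=K$.
Every customer who arrives in $(0,T]$ leaves the queue within $K/\sqrt n$ time units, so those who abandon have $\sqrt n\,\gamma^n_i\le K$.
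A customer counted in $\tilde A^n(t)$ but not in $\tilde G^n(t)$ must therefore have arrived after $t-K/\sqrt n$.
Hence, for $0\le s\le t\le T$,
\begin{gather}
\tilde A^n(t)-\tilde A^n(s)\le\tilde L^n(t,K)-\tilde L^n(s,K),\notag\\
0\le\tilde A^n(t)-\tilde G^n(t)\le r^n:=w_T\big(\tilde L^n(\cdot,K),K/\sqrt n\big).\label{eq:AG}
\end{gather}
It follows that
\[
\|\tilde G^n\|_T\le\tilde L^n(T,K)
\quad\text{and}\quad
w_T(\tilde G^n,\delta)\le w_T\big(\tilde L^n(\cdot,K),\delta\big)+r^n.
\]
By Proposition~\ref{prop:lln}, $\{\tilde L^n(\cdot,K)\}$ is $C$-tight and $r^n\dto0$.
Together with \eqref{eq:good}, this proves that $\{\tilde G^n\}$ is $C$-tight.

\medskip\noindent\textbf{Step 2: the integral.}
Now let $f$ be continuous and assume \eqref{eq:modulus}.
Fix $\varepsilon\in(0,1)$ and an integer $m\ge1$, put $\delta=T/m$, and take $n$ so large that $K/\sqrt n\le\delta$.
Work on the part of $\Omega^n_K$ where
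\begin{equation}\label{eq:flat}
w_{T+1}(q^n,2\delta)+\eta^n<\varepsilon.
\end{equation}
Let $0\le s<t\le T$ with $t-s\le\delta$, and define two levels in $[0,K]$ by
\[
\underline x=(q^n(s)-\varepsilon)^+,\qquad \overline x=q^n(s)+\varepsilon.
\]
Consider a customer $i$ who arrives in $(s,t]$.
For any $x\in[0,K]$, the time $u=a^n_i+x/\sqrt n$ is within $2\delta$ of $s$, so \eqref{eq:flat} gives $|q^n(u)-q^n(s)|<\varepsilon-\eta^n$.
We use this twice.
\begin{itemize}
\item Take $x=\overline x$. Then $q^n(u)<\overline x-\eta^n$, so by Proposition~\ref{prop:threshold}(a) the customer has left the queue by time $u$. Thus \emph{customer $i$ abandons only if $\sqrt n\,\gamma^n_i\le\overline x$.}
\item Take $x=\underline x$, and suppose that $\underline x>0$. Then $q^n(u)>\underline x+\eta^n$, so by Proposition~\ref{prop:threshold}(b) the customer has not entered service by time $u$. Thus \emph{customer $i$ abandons if $\sqrt n\,\gamma^n_i\le\underline x$.} When $\underline x=0$, the same conclusion is part of (D1).
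\end{itemize}
Counting the arrivals in $(s,t]$, we obtain
\begin{equation}\label{eq:sandwich}
\tilde L^n(t,\underline x)-\tilde L^n(s,\underline x)
\ \le\ \tilde A^n(t)-\tilde A^n(s)\ \le\
\tilde L^n(t,\overline x)-\tilde L^n(s,\overline x).
\end{equation}
So $\tilde A^n(t)-\tilde A^n(s)$ is within $2\rho^n$ of the interval $[\mu(t-s)f(\underline x),\ \mu(t-s)f(\overline x)]$.
This interval contains $\mu\int_s^tf(q^n(v))\,dv$, because $\underline x\le q^n\le\overline x$ on $[s,t]$ and $f$ is nondecreasing.
Its length is at most $\mu(t-s)\,w_K(f,2\varepsilon)$.

For $t\le T$, split $(0,t]$ into at most $m$ intervals of length at most $\delta$.
Adding the errors and using \eqref{eq:AG} gives
\begin{equation}\label{eq:final}
\sup_{0\le t\le T}\Big|\tilde G^n(t)-\mu\int_0^tf(q^n(v))\,dv\Big|
\le r^n+2m\rho^n+\mu T\,w_K(f,2\varepsilon).
\end{equation}

Let $\theta>0$.
By \eqref{eq:good}, choose $K$ so that $\liminf_n\prob(\Omega^n_K)>1-\theta$.
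By the continuity of $f$, choose $\varepsilon$ so that the last term of \eqref{eq:final} is below $\theta$.
By \eqref{eq:modulus} and $\eta^n\dto0$, choose $m$ so that \eqref{eq:flat} fails with probability below $\theta$ for all large $n$.
For these fixed choices, $r^n+2m\rho^n\dto0$.
Hence, for all large $n$, the left side of \eqref{eq:final} exceeds $2\theta$ with probability at most $3\theta$.
This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
This deduction is that of \cite{HZZ}.
The integral term in \eqref{eq:centered} vanishes at zero and is Lipschitz on $[0,T]$ with constant $\mu f(\|q^n\|_T)$, so it is $C$-tight by \eqref{eq:bounded}.
By the first part of Theorem~\ref{thm:main}, $\{\tilde Y^n-\tilde G^n_c\}$ is then $C$-tight.

Convergence in $\D$ to a continuous limit is uniform on bounded intervals.
Hence $\Phi$ is $J_1$-continuous at every point of $\C$, and it maps these points into $\C$.
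The continuous mapping theorem, applied along convergent subsequences, shows that $\{\tilde X^n\}$ is $C$-tight.
So is $\tilde Q^n=(\tilde X^n)^+$, which gives \eqref{eq:modulus}.
The second part of Theorem~\ref{thm:main} now yields $\tilde G^n_c\dto0$.
Therefore $\tilde Y^n-\tilde G^n_c\dto\tilde Y$, and the continuous mapping theorem gives $\tilde X^n\dto\Phi(\tilde Y)$.
\end{proof}

\appendix

\section{Proofs of Propositions \ref{prop:lln}--\ref{prop:threshold}}
\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
Fix $t$ and $x$.
Given $E^n$, the variable $\sqrt n\,\tilde L^n(t,x)$ is binomial with parameters $E^n(t)$ and $F^n(x/\sqrt n)$.
By \eqref{eq:arrival} and \eqref{eq:patience}, the conditional mean of $\tilde L^n(t,x)$ satisfies
\[
m^n:=\frac{E^n(t)}{n}\cdot\sqrt n\,F^n(x/\sqrt n)\dto\mu tf(x).
\]
The conditional variance is at most $m^n/\sqrt n\dto0$.
Chebyshev's inequality gives $\tilde L^n(t,x)\dto\mu tf(x)$.

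Uniformity follows as in the Glivenko--Cantelli theorem.
Place a finite grid on $[0,T]\times\{K\}$, or on $[0,T]\times[0,K]$ if $f$ is continuous.
Since $\tilde L^n$ is nondecreasing in each variable, its values on a cell lie between its values at two corners.
The supremum of the error is thus at most the largest error at a grid point plus the largest oscillation of $\mu tf(x)$ on a cell.
The first term tends to zero in probability, and the second is arbitrarily small for a fine grid.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
Put $\tau_n=(K+1)/\sqrt n\le1$ and $\eta^n=(\eta^n_1+\eta^n_2)/\mu$, where
\[
\eta^n_1=w_{T+1}(\tilde E^n,\tau_n)+K\Big|\frac{\lambda^n}{n}-\mu\Big|,\qquad
\eta^n_2=w_{T+1}\big(\tilde L^n(\cdot,K),\tau_n\big).
\]
Then $\eta^n\dto0$ by \eqref{eq:arrival} and the first part of Proposition~\ref{prop:lln}.
We have
\[
\frac{E^n(u)-E^n(a^n_i)}{\sqrt n}=\frac{\lambda^n}{n}\,x+\tilde E^n(u)-\tilde E^n(a^n_i),
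\]
and $u-a^n_i<\tau_n$, so this quantity is within $\eta^n_1$ of $\mu x$.
The same is true with the left limit $E^n(a^n_i-)$ in place of $E^n(a^n_i)$.
We prove both assertions by contraposition.

(a) Suppose that $b^n_i>u$, and let $j$ be a customer with $a^n_i<a^n_j\le u$ and $\sqrt n\,\gamma^n_j>K$.
If $j$ ever enters service, then $b^n_j\ge b^n_i>u$ by (D2).
Otherwise $b^n_j=a^n_j+\gamma^n_j>u$ by (D1).
In both cases $j$ is waiting at time $u$.
Therefore
\[
\tilde Q^n(u)\ge\frac{E^n(u)-E^n(a^n_i)}{\sqrt n}-\big[\tilde L^n(u,K)-\tilde L^n(a^n_i,K)\big]
\ge\mu x-\eta^n_1-\eta^n_2,
\]
that is, $q^n(u)\ge x-\eta^n$.

(b) Suppose that customer $i$ has entered service by time $u$.
By (D2), no customer with label at most $i$ is waiting at time $u$, and this includes the initial customers.
Since $i>E^n(a^n_i-)$,
\[
\tilde Q^n(u)\le\frac{E^n(u)-i}{\sqrt n}\le\frac{E^n(u)-E^n(a^n_i-)}{\sqrt n}\le\mu x+\eta^n_1,
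\]
and so $q^n(u)\le x+\eta^n$.
\end{proof}

\end{document}
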